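\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{On Sierpi\'nski's problem with prime summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 11P32, 11N05, 11N36, 11B30.}
\footnote{\emph{Key words and phrases}: sums of distinct primes; consecutive primes; subset sums.}
\renewcommand{\thefootnote}{\arabic{footnote}}
\setcounter{footnote}{0}

\begin{abstract}
Let $p_i$ be the $i$-th prime, and write the largest integer which is not a sum of exactly $s$ distinct primes as $p_2+\cdots+p_{s+1}+E_s$. We prove the conjecture of Fang and Chen that $E_s\le p_{s+2}$ for every $s\ge4$; the one remaining case, $s=3$, contains the binary Goldbach conjecture. We then determine, unconditionally, the typical order of magnitude of $E_s$. Outside a set of arbitrarily small density it is $\log s\,(\log\log s)^2+g_s$, where $g_s$ is the radius of the widest string of congruent primes centred at $p_{s+1}$. In particular, the Generalized Riemann Hypothesis implies $E_s=(\log s)^{O(1)}$ for almost all $s$. The main step shows that most blocks of $O(\log\log x)$ consecutive primes near $x$ have long arithmetic progressions of bounded difference among their subset sums.
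\end{abstract}

\section{Introduction}

Let $p_1<p_2<\cdots$ be the primes and put $B_s=p_2+\cdots+p_{s+1}$. Sierpi\'nski asked in 1964 for the largest integer $\mu_s$ which is not a sum of $s$ pairwise coprime integers greater than $1$. Erd\H os \cite{Erdos} showed that $\mu_s-B_s$ is bounded. Fang and Chen \cite{FC} found a formula for it, and showed that it equals $1100$ for almost all $s$.

These results rely on powers of small primes, and both papers raise the harder problem in which the summands must be primes. Let $B_s+E_s$ be the largest integer which is not a sum of exactly $s$ distinct primes. Erd\H os \cite{Erdos} obtained $E_s=O(s\log s)$ and suggested that $E_s=o(s\log s)$. Fang and Chen \cite[Conjecture 1]{FC} conjectured that $E_s\le p_{s+2}$ for all $s\ge3$, and noted that this follows for large $s$ from theorems on sums of three almost equal primes. The theorem of Matom\"aki, Maynard and Shao \cite{MMS} on such sums has exponent $11/20$, and Salmensuu \cite{Sal} reached the exponent $0.525$ with more summands. For a related question on partitions into distinct primes, see Campbell \cite{Cam}.

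Our first two results concern all $s$.

\begin{thm}\label{thm1}
Let $s\ge4$. Every integer $\ell>p_2+\cdots+p_{s+2}$ is a sum of exactly $s$ distinct primes. The same holds for $s=3$ if $\ell$ is odd.
\end{thm}

\begin{rem}
For $s=3$ and even $\ell$, the conjecture says that every even number $\ge26$ is a sum of two distinct primes. This is a form of Goldbach's conjecture, which we do not prove.
\end{rem}

\begin{thm}\label{thm2}
For $s\ge4$ and $\varepsilon>0$ we have $p_{s+2}-p_{s+1}-4\le E_s\ll_\varepsilon s^{0.525+\varepsilon}$.
\end{thm}

Thus any smaller exponent would also improve the bound of Baker, Harman and Pintz \cite{BHP} for prime gaps.

Our main result describes $E_s$ for typical $s$. Let $V_s$ be the set of integers $n$ such that $B_s+n$ is a sum of $s$ distinct odd primes. Its elements are even and nonnegative. For $r\ge3$, let $g_{s,r}$ be the distance from $p_{s+1}$ to the nearest odd prime which is not congruent to it modulo $r$. Put
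$$g_s=\max_{r\ge3}g_{s,r},\qquad \Lambda_s=\log s\,(\log\log s)^2 .$$

\begin{thm}\label{thm3}
For every $\varepsilon>0$ there is a constant $C$ such that the following hold for all $s$ outside a set of upper density at most $\varepsilon$.

{\rm(a)} At most $\sqrt{\log s}$ elements of $V_s$ are smaller than $\Lambda_s/C$.

{\rm(b)} $V_s$ contains an infinite arithmetic progression with first term at most $C\Lambda_s$ and difference at most $C$.

{\rm(c)} We have
$$C^{-1}(\Lambda_s+g_s)\le E_s\le C(\Lambda_s+g_s).$$
\end{thm}

So the sums of $s$ distinct odd primes change from sparse to dense at distance about $\Lambda_s$ from $B_s$, and beyond that point only congruences obstruct a representation.

\begin{cor}\label{cor1}
Let $\varepsilon>0$ and $\omega(s)\to\infty$. Each of the following holds on a set of integers $s$ of asymptotic density $1$.

{\rm(a)} Unconditionally, $\Lambda_s/\omega(s)\le E_s\le s^{1/15+\varepsilon}$.

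{\rm(b)} Under the Generalized Riemann Hypothesis, $E_s\le\omega(s)\log^2s$.

{\rm(c)} If, for each $r\ge3$, almost all intervals $(y,y+\log y(\log\log y)^2]$ contain two primes which are incongruent modulo $r$, then $E_s\le\omega(s)\Lambda_s$.
\end{cor}

We sketch the proof of Theorem \ref{thm3}. An element of $V_s$ arises by \emph{exchanging} some odd primes $\le p_{s+1}$ for equally many larger primes.

(1) Exchanges correspond to partitions. For typical $s$, a partition of $n$ increases the sum by $\gg n\log s$. There are $\exp(O(\sqrt n))$ partitions of $n$, and this gives (a).

(2) For (b) we can afford only $O(\log\log s)$ exchanges. We choose pairs of primes greedily, so that the subset sums of their differences grow quickly. If this process stalls, then many primes lie in a very thin set or, by an inverse theorem, in a Bohr set of rank one. An upper bound sieve of dimension about $\log\log s$ shows that both events are rare. No lower bound for prime tuples is needed.

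(3) Further exchanges lengthen the resulting progression and supply the missing residue classes.

Step (2) gives the following theorem. Whenever $X$ appears, we write
$$\lambda=\log X,\qquad L=\log\log X .$$

\begin{thm}\label{thm4}
Let $0<\eta<1/2$. There is an integer $q_0=q_0(\eta)$ such that, for all large $X$, there are an integer $K$ with $L\le K\ll_\eta L$ and a set of $O(\eta X/\lambda)$ ``bad'' primes with the following property. Put $H=\lceil 2K\lambda/\eta\rceil$. Let $P$ be a set of $K$ primes in $(X,3X]$, of diameter at most $H$, of which at most $K/4$ are bad. Then there are disjoint pairs in $P$ such that the subset sums of their differences contain an arithmetic progression with at least $LH$ terms and difference at most $q_0$.
\end{thm}

The greedy growth of subset sums goes back to Erd\H os and Heilbronn \cite{EH}. Conlon, Fox and Pham \cite{CFP} combined such growth in a cyclic group with a theorem of Lev, as we do. Bounding moments of primes in short intervals by a sieve is an idea of Gallagher \cite{Gal}. Our inverse theorem, Lemma \ref{inv}, is in the spirit of \cite{BT,GR}.

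\section{Preliminary Lemmas}

Implied constants are absolute unless a dependence is shown. We write $\|y\|$ for the distance from $y$ to the nearest integer, and $kA$ for the $k$-fold sumset of $A$. For the standard forms of the large sieve and Selberg's sieve, see \cite[Chapters 6 and 7]{IK}.

\begin{lem}[Lev \cite{Lev}]\label{lev}
Let $k,l\ge1$ and $n\ge3$ be integers with $k\ge2\lceil(l-1)/(n-2)\rceil$. Let $A_1,\dots,A_k\subseteq[0,l]$ be sets of at least $n$ integers each, none lying in an arithmetic progression of difference greater than $1$. Then $A_1+\cdots+A_k$ contains $k(n-1)$ consecutive integers.
\end{lem}

\begin{lem}\label{known}
{\rm(a)} For $y\ge25$ there is a prime in $(y,6y/5)$.

{\rm(b)} Every even number in $[8,4\cdot10^{18}]$ is a sum of two distinct odd primes.

{\rm(c)} For $4\cdot10^{18}<y\le10^{27}$ there is a prime in $(y-2\cdot10^{18},y)$.

{\rm(d)} For $q\in\{3,4\}$, $(a,q)=1$ and $y\ge8\cdot10^9$,
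$$\Big|\sum_{p\le y,\ p\equiv a\ (\mathrm{mod}\ q)}\log p-\frac y2\Big|<\frac{y}{840\log y}.$$

{\rm(e)} For $h>q$, a reduced class modulo $q$ contains at most $2h/(\varphi(q)\log(h/q))$ primes of $(y,y+h]$.

{\rm(f)} Fix $\theta\in(0.525,1)$. If $y$ is large, $h\asymp y^\theta$ and $q\le\log y$, then every reduced class modulo $q$ contains at least $0.09h/(\varphi(q)\log y)$ primes of $(y,y+h]$.
\end{lem}

Parts (a), (d) and (e) are in \cite{Nag}, \cite{BMOR} and \cite{MV}. Part (b) is the computation in \cite{OHP}. Its table of record minimal Goldbach partitions shows that the smaller prime can be taken at most $9781$ and less than half of the number. Part (c) follows from \cite[Theorem 1.1]{KL}, which gives a prime in $(y-y/\Delta,y)$ with $\Delta=3\cdot10^7$ for $y>4\cdot10^{18}$, and with $\Delta=1.9\cdot10^9$ for $y>e^{59}$. Part (f) is \cite[Theorem 10.8]{Har}; see also \cite[Section 1]{Sal}.

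\begin{lem}\label{three}
Every odd $\ell\ge27$ is a sum of three distinct odd primes.
\end{lem}

\begin{proof}
For $\ell\ge10^{27}$, Helfgott \cite[Section 7.4]{Hel} proves that
$$\sum_{q_1+q_2+q_3=\ell}w(q_1,q_2,q_3)\log q_1\log q_2\log q_3>0.0002\,\ell^2,$$
where the $q_i$ are odd primes and the smoothing weights satisfy $|w|\le2$. Triples with a repeated prime contribute at most $3\ell\log^3\ell<0.0002\,\ell^2$.

For $\ell<10^{27}$, by Lemma \ref{known}(b) it suffices to find a prime $q>\ell/2$ with $8\le\ell-q\le4\cdot10^{18}$. Take $q=19$ for $\ell\le37$ and $q=29$ for $39\le\ell\le49$. For $50<\ell\le8\cdot10^{18}$ use Lemma \ref{known}(a) with $y=\ell/2$. In the remaining range use Lemma \ref{known}(c) with $y=\ell-8$.
\end{proof}

\begin{lem}\label{dense}
Let $x=p_{s+1}$, $M\ge10$ and $1000M^3\le h\le x/4$. Let $P^+$ and $P^-$ be the sets of primes in $(x,x+h]$ and $(x-h,x]$. Suppose that

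{\rm(i)} $|P^+|,|P^-|\ge h/M$;

{\rm(ii)} every class modulo $4$ or modulo an odd prime misses at least $h/(20M)$ elements of $P^+$;

{\rm(iii)} $(y,y+h]$ contains a prime whenever $x-2h\le y\le4x$.

\noindent Then $V_s$ contains all even numbers in $[7Mh,3x]$.
\end{lem}

\begin{proof}
Put $k=\lfloor3M\rfloor$. Let $D$ be the set of numbers with at least $2k$ representations $a-b$, where $a\in P^+$ and $b\in P^-$. All differences $a-b$ are even and lie in $(0,2h)$, so at most $6Mh$ pairs $(a,b)$ have $a-b\notin D$. Hence
$$|D|\ge\frac{|P^+||P^-|-6Mh}{|P^+|}\ge\frac hM-6M^2\ge\frac{0.99h}{M}+2 .$$
For any class as in (ii), at least $h^2/(20M^2)>6Mh$ pairs have $a-b$ outside that class. So $\{d/2:d\in D\}$ lies in no progression of difference greater than $1$. By Lemma \ref{lev}, $kD$ contains all even numbers of an interval $[u,u+h]$ with $0\le u\le6Mh$.

Different representations of one $d\in D$ have no prime in common. We can therefore choose disjoint representations for any $k$ elements of $D$, one after another. So every element of $kD$ comes from an exchange inside $P^+\cup P^-$.

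Let $n\in[7Mh,3x]$ be even. Choose a prime $b\in(x-2h,x-h]$ and put $y=n+b-u-h$. Then $x+h\le y\le4x$, and there is a prime $a\in(y,y+h]$. Now $n-(a-b)\in[u,u+h]$ and $a,b\notin P^+\cup P^-$. Thus $n\in V_s$.
\end{proof}

For a nonempty set $S\subseteq\mathbb Z_m=\mathbb Z/m\mathbb Z$ and $0<\tau\le1/2$, let
$$T(S,\tau)=\{t\in\mathbb Z_m: |(S+t)\setminus S|\le\tau|S|\}.$$
This set is symmetric and contains $0$. Since $\sum_t|S\cap(S+t)|=|S|^2$, we have
\begin{equation}\label{triv}
|T(S,\tau)|\le2|S|.
\end{equation}

\begin{lem}\label{inv}
There are absolute constants $c_1\ge1$, $\tau_0>0$ and $0<\vartheta\le1/6$ with the following property. Suppose that $|S|=\sigma m$ with $0<\sigma\le1/2$, that $\tau\le\tau_0$, and that $T=T(S,\tau)$ has at least $\tau^6m$ elements. Then there is a nonzero $\gamma\in\mathbb Z_m$ such that
$$\|\gamma t/m\|\le c_1\tau\sigma^\vartheta\qquad(t\in T).$$
\end{lem}

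\begin{proof}
Put $R=5^{12}$. There is $a=5^i\le\tau^{-1/2}$, with $i\ge0$, such that $U=aT$ satisfies $|5U|\le R|U|$. Otherwise the least $i$ with $5^i>\tau^{-1/2}$ would give $|5^iT|>\tau^{-6}|T|\ge m$. Following Ruzsa's covering argument, take a maximal $Y\subseteq4U$ for which the sets $y+U$ are disjoint. Then
\begin{equation}\label{cover}
|Y|\le R,\qquad 4U\subseteq Y+2U .
\end{equation}

Let $\kappa=1/(40R)$ and $N=\lfloor\kappa/(a\tau)\rfloor$. If $\tau_0$ is small, then $N\ge32$. The function $f(t)=|(S+t)\setminus S|/|S|$ is subadditive, so $f(nv)\le2\kappa$ for $v\in2U$ and $1\le n\le N$. Put
$$\mu(\gamma)=\frac1{m|S|}\Big|\sum_{y\in S}e^{2\pi i\gamma y/m}\Big|^2 .$$
Then $\mu$ is a probability measure on $\mathbb Z_m$, $\mu(\gamma)\le\sigma$, and
$$f(t)=\sum_\gamma\mu(\gamma)\big(1-\cos(2\pi\gamma t/m)\big).$$
Let $\Gamma$ be the set of $\gamma$ for which the mean of $1-\cos(2\pi\gamma nv/m)$ over $v\in2U$ and $1\le n\le N$ is at most $8\kappa$. By Markov's inequality $\mu(\Gamma)\ge3/4$. Hence $|\Gamma|\ge3/(4\sigma)>1$.

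Let $\gamma\in\Gamma$. If $\|\gamma v/m\|>1/N$, then the mean over $n$ is at least $1/2$, by the bound for a geometric sum. So the number of such exceptional $v\in2U$ is at most $16\kappa|2U|<|U|/2$. Given $u\in U$, we can thus find $v\in U$ such that neither $v$ nor $u+v$ is exceptional. Therefore
\begin{equation}\label{small}
\|\gamma u/m\|\le2/N\qquad(\gamma\in\Gamma,\ u\in U).
\end{equation}

By (\ref{small}), the points $(\gamma y/m)_{y\in Y}$ with $\gamma\in\Gamma$ lie, modulo $1$, in $[-8/N,8/N]^Y$. Let $b$ be the largest integer with $b^R<|\Gamma|$, so that $b\ge1$ and $b\gg\sigma^{-1/R}$. Cut the cube into $b^{|Y|}$ equal cubes. Two elements of $\Gamma$ fall into the same one. Their difference $\gamma\ne0$ satisfies
$$\|\gamma y/m\|\le\frac{16}{bN}\quad(y\in Y),\qquad \beta:=\max_{v\in2U}\|\gamma v/m\|\le\frac8N\le\frac14 .$$
Choose $v$ attaining the maximum and apply (\ref{cover}) to $2v$. This gives $2\beta\le16/(bN)+\beta$, so $\beta\le16/(bN)$. For $t\in T$, all of $t,2t,\dots,2at$ lie in $2U$. As $\beta\le1/4$, it follows that
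$$\|\gamma t/m\|\le\frac{\beta}{2a}\ll\tau\sigma^{1/R}.$$
The lemma holds with $\vartheta=1/R$.
\end{proof}

From now on, $z=L^5$ and $W=\prod_{p\le z}p$. Note that $W=X^{o(1)}$.

\begin{lem}\label{sieve}
There is an absolute constant $c_2\ge1$ with the following property. Let $X$ be large, $1\le k\le L^2$ and $(b,W)=1$. Let $h_1,\dots,h_k$ be distinct nonzero integers with $|h_i|\le\lambda^2$. Then the number of primes $p\in(X,3X]$ with $p\equiv b\pmod W$ and all $p+h_i$ prime is at most
$$\frac{X}{\varphi(W)\lambda}\Big(\frac{c_2k\log z}{\lambda}\Big)^k .$$
\end{lem}

\begin{proof}
Put $h_0=0$ and $y=X^{1/(6k+6)}$. Let $r$ run over the primes in $(z,y]$, and let $\nu(r)$ be the number of classes modulo $r$ occupied by $h_0,\dots,h_k$. By the large sieve, the number in question is $\ll X/(WG)$, where
$$G=\sum_{d\le X^{1/3}}\ \prod_{r\mid d}\frac{\nu(r)}{r-\nu(r)}$$
and $d$ runs over squarefree products of the primes $r$. Form a random $d$ by including each $r$ independently with probability $\nu(r)/r$. The mean of $\log d$ is at most $(k+1)\log y=\lambda/6$. So $d\le X^{1/3}$ with probability at least $1/2$, which says that
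$$G^{-1}\le2\prod_r(1-\nu(r)/r).$$
Each $h_i-h_j$ with $i\ne j$ has $O(L)$ prime factors, so $\sum_r(k+1-\nu(r))/r\ll k^2L/z\le1$. By Mertens' theorem, $G^{-1}\le(O(k\log z/\lambda))^{k+1}$. Since $\log z\ll W/\varphi(W)$ and $k\le2^k$, the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
We show by induction on $s\ge3$ that
\begin{equation}\label{even}
\text{every even number $n>p_{s+2}$ lies in $V_s$.}
\end{equation}
For $s=3$ this is Lemma \ref{three}. Let $s\ge4$ and $x=p_{s+1}\ge11$.

\emph{Case 1: $n\ge3x$.} Choose a prime $q\in(5n/6,n)$. Then $n'=n+x-q$ is even and exceeds $p_{s+1}$. By induction, $B_{s-1}+n'$ is a sum of $s-1$ distinct odd primes. The largest of them is at most
$$p_s+n'<2x+n-q\le5n/3-q<q .$$
Adding $q$ gives a representation of $B_s+n$.

\emph{Case 2: $n<3x$ and $x\le10^{18}$.} Let $q$ be the least prime $\ge p_{s+3}$ for which the even number $N=p_{s+2}+q-n$ is at least $8$. We claim that $N<p_{s+3}$. This is clear if $q=p_{s+3}$. Otherwise the prime $q'$ preceding $q$ satisfies $p_{s+2}+q'-n\le6$, so $q'\le2x+3$. By Lemma \ref{known}(a), $q-q'\le\max\{6,q'/5\}<x$. Thus $N<x+6\le p_{s+3}$, as claimed.

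By Lemma \ref{known}(b), $N$ is a sum of two distinct primes among $p_2,\dots,p_{s+2}$. Deleting them from $p_2,\dots,p_{s+2},q$ leaves $s$ primes with sum $B_s+n$.

\emph{Case 3: $n<3x$ and $x>10^{18}$.} We apply Lemma \ref{dense} with $h=x/(8\log x)$ and $M=1.1\log x$. Since $7Mh<x$, it suffices to check (i)--(iii). By Lemma \ref{known}(d), for $y\ge x-2h$ the sum of $\log p$ over the primes of $(y,y+h]$ in a reduced class modulo $3$ or $4$ exceeds
$$\frac h2-\frac{y+h}{420\log(y+h)}.$$
This is positive for $y\le4x$, which gives (iii). For $y\le x$ it exceeds $0.48h$. So each such class contains at least $0.47h/\log x$ elements of each of $P^+$ and $P^-$. Hence $|P^\pm|\ge0.94h/\log x$. This gives (i), and (ii) for the moduli $3$ and $4$.

Let $r\ge5$ be prime. If $r\le2\log x$, then $h/r\ge x^{0.7}$, and by Lemma \ref{known}(e) a class modulo $r$ contains at most $0.72h/\log x$ elements of $P^+$. If $r>2\log x$, the trivial bound $h/r+1$ gives the same. This proves (ii), and hence (\ref{even}).

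Finally, let $s\ge4$ and let $n\ge3$ be odd. We have $B_s+n=2+B_{s-1}+(p_{s+1}+n-2)$. By (\ref{even}) for $s-1$,
\begin{equation}\label{odd}
\text{$B_s+n$ is a sum of $s$ distinct primes for every odd $n\ge3$.}
\end{equation}
Theorem \ref{thm1} follows from (\ref{even}) and (\ref{odd}).
\end{proof}

By parity, if $n$ is even then the prime $2$ cannot occur in a representation of $B_s+n$ by $s$ distinct primes. So for $s\ge4$, the largest even number $E_s'\notin V_s$ satisfies
\begin{equation}\label{reduce}
E_s'\le E_s\le\max\{E_s',1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
The least positive element of $V_s$ is $p_{s+2}-p_{s+1}$, and $-2\notin V_s$. This gives the lower bound.

Fix $\theta\in(0.525,1)$, let $x=p_{s+1}$ be large, and take $h=x^\theta$ and $M=20\log x$ in Lemma \ref{dense}. Lemma \ref{known}(f) gives (i), (iii), and (ii) for moduli up to $\log x$. A class to a larger prime modulus $r$ contains $o(h/\log x)$ elements of $P^+$. This follows from Lemma \ref{known}(e) if $r\le\log^2x$, and is trivial otherwise. So (ii) holds. By (\ref{even}) and (\ref{reduce}), $E_s\ll x^\theta\log x$.
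\end{proof}

\section{Proof of Theorem \ref{thm4}}

Let $c_3=3+2c_1\sum_{i\ge0}2^{-i\vartheta}$. We put, in this order,
$$\rho=\frac{\eta}{1000c_2L},\quad Q=\eta^{-3},\quad J=\Big\lceil\frac{c_3}{\rho}\Big\rceil,\quad q_0=\lceil10c_3Q^2\rceil,\quad K=200q_0^2J .$$
Let $H=\lceil2K\lambda/\eta\rceil$, and choose a prime $m$ with
$$\frac{H}{2\rho Q^2}\le m\le\frac{H}{\rho Q^2}.$$
Then $J,K\asymp_\eta L$, $H\asymp_\eta\lambda L$ and $m\asymp_\eta\lambda L^2$. Throughout, $X$ is large in terms of $\eta$.

\medskip\noindent\emph{Step 1. Primes rarely concentrate in a Bohr set.}
For a set $D\subseteq[-H,H]$ of integers, let
$$w(D)=\frac{\log z}{H}\max_b\#\{h\in D:(b+h,W)=1\}.$$
Call a prime $p\in(X,3X]$ \emph{$D$-rich} if $p+h$ is prime for at least $K/4$ nonzero $h\in D$. Let $1\le d\le K/8$. A $D$-rich prime has at least $(K/8)^d$ ordered $d$-tuples of distinct such $h$. If $p\equiv b\pmod W$, then each of these $h$ satisfies $(b+h,W)=1$. Summing Lemma \ref{sieve} over $b$ and over the tuples, and using $H\le3K\lambda/\eta$, we get
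\begin{equation}\label{rich}
\#\{\text{$D$-rich primes}\}\le\frac X\lambda\Big(\frac{24c_2\,d\,w(D)}{\eta}\Big)^d .
\end{equation}

Call $p$ \emph{bad of the first kind} if it is $D$-rich for one of the sets
$$D=\{h:|h|\le H,\ \|\alpha h\|\le\rho\},\qquad\alpha=\gamma/m,\quad1\le\gamma<m .$$
We show that there are $O(\eta X/\lambda)$ such primes.

Suppose first that $\|r\alpha\|>L^{100}/H$ for all $1\le r\le L^{100}$. Apply the Erd\H os--Tur\'an inequality with frequencies up to $L^{50}$. For all $b$ and all $l\le z^2$ it gives
$$\#\{h\in D:l\mid b+h\}=\frac{4\rho H}{l}+O(HL^{-50}).$$
By Selberg's sieve, at most $4\rho H/\log z+O(z^2HL^{-50})$ elements $h\in D$ have $(b+h,W)=1$. Thus $w(D)\le5\rho$. With $d=\lceil2L\rceil$, the bound (\ref{rich}) is at most $0.36^dX/\lambda\le X/\lambda^3$. There are fewer than $m$ values of $\alpha$, so the total is $o(X/\lambda)$.

In the remaining cases we can write
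$$\alpha=\frac ar+\beta,\qquad(a,r)=1,\quad r\le L^{100},\quad|\beta|\le L^{100}/H .$$
At most $L^{302}$ values of $\gamma$ are of this form. As $m$ is a prime greater than $r$, we have $|\beta|\ge1/(rm)$.

If $r>\sqrt L$, then on any $r$ consecutive integers $h$ the values $\alpha h$ lie within $\rho$ of $r$ equally spaced points modulo $1$. Hence $|D|\ll H(\rho+1/r)\ll H/\sqrt L$. If $r\le\sqrt L$ and $\xi=r|\beta|>1/(2H)$, then $\|\xi h\|\le r\rho$ on $D$, and so
$$|D|\ll(H\xi+1)(r\rho/\xi+1)\ll Hr\rho+H\xi\ll H/\sqrt L .$$
In both cases $w(D)\ll L^{-1/2}\log L$. With $d=1000$, the bound (\ref{rich}) is at most $L^{-400}X/\lambda$. The total is again $o(X/\lambda)$.

Finally let $r\le\sqrt L$ and $|\beta|\le1/(2rH)$. If $|h|\le H$ and $r\nmid h$, then $\|\alpha h\|\ge1/(2r)>\rho$. So every $h\in D$ satisfies
$$r\mid h,\qquad|h|\le\rho/|\beta|\le\rho rm\le rH/Q^2 .$$
Thus $D$ lies either in $[-H/Q,H/Q]$, or in the set of multiples of $r$ in $[-H,H]$ with $Q<r\le\sqrt L$. By Selberg's sieve these sets have $w\ll1/Q$ and $w\ll1/\varphi(r)$ respectively. Apply (\ref{rich}) with $d=2$ once to each of them. The total is
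$$\ll\frac{X}{\lambda\eta^2}\Big(\frac1{Q^2}+\sum_{r>Q}\frac1{\varphi(r)^2}\Big)\ll\frac{X}{\lambda\eta^2Q}=\frac{\eta X}{\lambda}.$$

\medskip\noindent\emph{Step 2. Primes rarely concentrate in a thin set determined by their neighbours.}
For $S\subseteq\mathbb Z_m$ with $|S|=\sigma m>0$, put
$$\tau(S)=\begin{cases}1/2&\text{if }\sigma\le L^{-3},\\ \rho\sigma^{-\vartheta}/c_1&\text{if }\sigma>L^{-3},\end{cases}\qquad T(S)=T(S,\tau(S)).$$
In the second case $\tau(S)\le L^{-1/2}$. By (\ref{triv}) and Lemma \ref{inv}, if $\sigma\le1/2$ then
\begin{equation}\label{dich}
|T(S)|\le2mL^{-3},\quad\text{or}\quad\|\gamma t/m\|\le\rho\ \text{ for some $\gamma\ne0$ and all $t\in T(S)$.}
\end{equation}

Call a prime $p\in(X,3X]$ \emph{bad of the second kind} if, for some $0\le j\le J$, there are distinct nonzero integers
$$u_1,\dots,u_j,\ v_1,\dots,v_j,\ h_1,\dots,h_{K/4}\in[-H,H]$$
with the following properties. All $p+u_i$, $p+v_i$, $p+h_i$ are prime; the set $S$ of subset sums of the $v_i-u_i$ modulo $m$ has $|T(S)|\le2mL^{-3}$; and every $h_i$ lies in $T(S)$ modulo $m$.

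Put $d=13J\le K/8$ and $k=2j+d$. Once the $u_i$ and $v_i$ are fixed, each $h_i$ has at most $2mL^{-3}$ possible values, because $m>2H$. Counting ordered $d$-tuples of the $h_i$ by Lemma \ref{sieve}, we see that the number of these primes is at most
$$\frac X\lambda\sum_{j=0}^J\Big(\frac{c_2k\log z}{\lambda}\cdot2H\Big)^{2j}\Big(\frac{c_2k\log z}{\lambda}\cdot\frac{2m}{L^3}\cdot\frac8K\Big)^d .$$
The first bracket is $O_\eta(L^2\log L)$, so it is at most $L^3$. The second is $O_\eta(L^{-1}\log L)$, so it is at most $L^{-1/2}$. The total is therefore at most $(J+1)L^{-J/2}X/\lambda=o(X/\lambda)$.

The bad primes of the theorem are those of either kind.

\medskip\noindent\emph{Step 3. Choosing the pairs.}
Let $P$ be as in the theorem. We build $2q_0^2$ families in turn, each of at most $J$ pairs, with all pairs disjoint. At every stage at most $4q_0^2J\le K/2$ primes have been used.

Let $S$ be the set of subset sums modulo $m$ of the positive differences of the pairs in the current family. Initially $S=\{0\}$. Suppose that $|S|\le m/2$ and that the family has fewer than $J$ pairs. Choose an unused $p\in P$ which is not bad. There are at least $K/4$ other unused primes $p'\in P$. By (\ref{dich}) and the definition of bad primes, one of them has $p'-p\notin T(S)$ modulo $m$. We add the pair $\{p,p'\}$. This multiplies $|S|$ by more than $1+\tau(S)$.

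At most $1+\log m/\log(3/2)\le3L$ steps start with $\sigma\le L^{-3}$. Of the later steps, at most $2c_12^{-i\vartheta}/\rho$ start with $2^{-i-1}<\sigma\le2^{-i}$, since $(1+\tau)^{1/\tau}\ge2$ for $0<\tau\le1$. So $|S|$ exceeds $m/2$ within $c_3/\rho\le J$ steps, and we then close the family.

For each family, the set $A$ of integer subset sums satisfies $0\in A\subseteq[0,JH]$ and $|A|>m/2$. Our parameters give
$$\frac{JH}{m/2-2}\le q_0 .$$
Hence $\gcd(A)\le q_0$, and $2q_0$ of the sets $A$ have the same greatest common divisor $q$. Divide them by $q$ and apply Lemma \ref{lev} with $k=2q_0$, $l=JH$ and $n=\lceil m/2\rceil$. The sum of these sets $A$ contains a progression of difference $q$ with at least $2JH\ge LH$ terms. This proves Theorem \ref{thm4}. \qed

\section{Proofs of Theorem \ref{thm3} and Corollary \ref{cor1}}

Fix $0<\eta<1/2$ and let $X$ be large. We consider those $s$ for which $x=p_{s+1}\in(X,2X]$, so that $\Lambda_s\sim\lambda L^2$. It is enough to prove (a)--(c), with $C$ depending on $\eta$, for all but $O(\eta X/\lambda)$ of them.

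Let $d_i=p_{i+1}-p_i$. Over the primes $p_i\le3X$, the sum of the $d_i$ is $O(X)$. By the sieve bound for prime pairs, $d_i<\eta\lambda$ for only $O(\eta X/\lambda)$ of these $i$. Apply the Hardy--Littlewood maximal inequality to the sequence $d_i$ at height $\lambda/\eta$, and to the indicator of $d_i<\eta\lambda$ at height $1/2$. After discarding $O(\eta X/\lambda)$ values of $s$, we have
\begin{equation}\label{reg}
\frac{\eta\lambda}{2}(j-i)\le p_j-p_i\le\frac\lambda\eta(j-i)\qquad\text{for }i\le s+1<j,\quad j-i\le2X^{2/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}(a)]
Let $B_s+n=p_{n_1}+\cdots+p_{n_s}$ with $2\le n_1<\cdots<n_s$ and $n\le\eta\lambda L^2/200$. Match the removed primes $p_i$ with the added primes $p_j$. Each matched pair has $j-i\le p_j-p_i\le n$, so (\ref{reg}) applies to it. Thus
$$\sum_{t=1}^s(n_t-t-1)=\sum(j-i)\le\frac{2n}{\eta\lambda}\le\frac{L^2}{100}.$$
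The numbers $n_t-t-1$ are nonnegative and nondecreasing. They form a partition, which determines $n$. An integer $N$ has at most $\exp(\pi\sqrt{2N/3})$ partitions, so at most $\lambda^{1/3}$ values of $n$ occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(b)]
Take $q_0$, $K$ and $H$ from Theorem \ref{thm4}, and let
$$P=\{p_{s+1+j}:K<j\le2K\},\qquad P'=\{p_{s+2-j}:K<j\le2K\}.$$
By (\ref{reg}), $P$ has diameter at most $H$, and $P\cup P'$ has diameter at most $2H$. A bad prime lies in $P$ for at most $K$ values of $s$. After discarding $O(\eta X/\lambda)$ more values of $s$, we may assume that $P$ has at most $K/4$ bad primes. Fix the pairs and the difference $q\le q_0$ given by Theorem \ref{thm4}. Note that $q$ is even. We prove the following statement.

\medskip\noindent$(*)$ \emph{Let $Z$ be a set of at most $3q_0^2$ primes, disjoint from $P$. There is an even $u\in[0,KH]$ such that each of the numbers $u,u+q,u+2q,\dots$ up to $3X$ comes from an exchange which involves no prime of $Z$.}
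\medskip

Add one prime from each pair, and remove a fixed subset of $P'\setminus Z$ of the right size. Among the results is a progression of difference $q$ with at least $LH$ terms and first term $u\le KH$.

For $1\le j\le K$ and for $2K<j\le X^{2/3}$, we may also exchange $p_{s+2-j}$ for $p_{s+1+j}$. These exchanges are independent of each other and of the previous ones. By (\ref{reg}), the $j$-th adds an amount $a_j\asymp_\eta j\lambda$. Call $i\ge0$ \emph{available} if all $j\in(iq,(i+1)q]$ lie in the above ranges and their exchanges avoid $Z$. Among any $q$ integers there is a nonempty subfamily with sum divisible by $q$. So for each available $i$ we have the option of adding a number $b_i$ with
$$q\mid b_i,\qquad b_i\asymp_\eta(i+1)\lambda .$$

An available $i$ is preceded by at least $i/2-O_\eta(1)$ available indices. Hence $b_i$ is at most the sum of the preceding $b_{i'}$, unless $i=O_\eta(1)$. In the latter case $b_i\le LH$. Take the available $i$ in increasing order. At each step $b_i$ is at most the length of the current progression, so the union of this progression and its translate by $b_i$ is again a progression. The final length is $\gg_\eta X^{4/3}$. This proves $(*)$.

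Part (b) follows from $(*)$ with $Z=\emptyset$, together with (\ref{even}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(c)]
If $n\in V_s$ and $n<g_{s,r}$, then all exchanged primes are within distance $n$ of $x$. They are congruent modulo $r$, and so $r\mid n$. Since $r\ge3$, one of the even numbers $g_{s,r}-2$ and $g_{s,r}-4$ is not in $V_s$. Hence
\begin{equation}\label{lower}
E_s\ge g_s-4 .
\end{equation}
Part (a) gives $E_s\gg_\eta\Lambda_s$. This proves the lower bound.

For $3\le r\le q_0$, call an odd prime $p_i$ an \emph{$r$-break} if $r\nmid d_i$. Let $R=3q_0^2$. By the prime number theorem for progressions, there are more than $R$ $r$-breaks in $(X/2,X]$ and at least one in $(2X,3X]$. Let $x-F_r$ be the $R$-th largest $r$-break below $x$, and put $F=\max_{3\le r\le q_0}F_r$.

For each divisor $r\ge3$ of $q$, choose $q$ pairs $\{p_i,p_{i+1}\}$ in $[x-F,x]$ with $r\nmid d_i$. There are $t\le q_0^2$ pairs in all. They can be chosen disjoint, since each pair excludes at most three indices $i$.

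The subset sums of their differences cover all even classes modulo $q$. To see this, start from $S=\{0\}\subseteq\mathbb Z_q$. If $S\ne2\mathbb Z/q\mathbb Z$, then its stabilizer is $r\mathbb Z/q\mathbb Z$ for a divisor $r\ge4$ of $q$. Any unused difference not divisible by $r$ enlarges $S$. Such a difference exists, because fewer than $q$ enlargements are possible.

Now remove one prime from each pair, and add $p_{s+2},\dots,p_{s+1+t}$. These exchanges give numbers $v\in[0,q_0^2(F+H)]$ in all even classes modulo $q$. Apply $(*)$, with $Z$ the set of the $3t$ primes involved. If $n$ is even and $u+q_0^2(F+H)\le n\le3X$, choose $v\equiv n-u\pmod q$. Then $n=v+(n-v)\in V_s$. By (\ref{even}) and (\ref{reduce}),
\begin{equation}\label{EF}
E_s\ll_\eta\lambda L^2+F .
\end{equation}

It remains to bound $F_r$. Let $y_1<y_2<\cdots$ be the $r$-breaks, let $y_k$ be one nearest to $x$, and put $l_k=y_k-y_{k-R}$. Then $y_k\le3X$,
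$$|x-y_k|\le g_{s,r},\qquad F_r\le g_{s,r}+l_k .$$
Let $C_0=Rq_0/\eta^2$, and suppose that $l_k>C_0(g_{s,r}+\lambda)$. Then $|x-y_k|\le l_k/C_0$ and $\lambda\le l_k/C_0$. By (\ref{reg}), our primes $x$ are at least $\eta\lambda/2$ apart. So each $k$ accounts for $O(l_k/(C_0\eta\lambda))$ values of $s$. Since $\sum_kl_k\le3RX$, the total over all $k$ and all $r\le q_0$ is $O(\eta X/\lambda)$. We discard these $s$. For the others, (\ref{EF}) gives
\begin{equation}\label{final}
E_s\ll_\eta\lambda L^2+\max_{3\le r\le q_0}g_{s,r}.
\end{equation}
This finishes the proof of Theorem \ref{thm3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The lower bound follows from Theorem \ref{thm3}. Suppose that $h=h(X)\ge\lambda$ has the following property: for each fixed $r\ge3$ and all $y\in(X,3X]$ outside a set of measure $o(X)$, the interval $(y,y+h]$ contains two primes incongruent modulo $r$.

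If $s$ satisfies (\ref{reg}) and $g_{s,r}>2h$, then all $y\in[x,x+\eta\lambda/2)$ are exceptional. These intervals are disjoint, so there are $o(X/\lambda)$ such $s$. By (\ref{final}), $E_s\ll_\eta\lambda L^2+h$ with $O(\eta X/\lambda)$ exceptions. As $\eta$ is arbitrary, it remains to choose $h$.

For (a) take $h=X^{1/15+\varepsilon/2}$. By Koukoulopoulos \cite[Theorem 1.3]{Kou}, almost all intervals of this length contain primes in every reduced class to a fixed modulus. For (b), Prachar \cite{Pra} proved under the Generalized Riemann Hypothesis that, for $(a,r)=1$,
$$\int_X^{3X}\Big|\psi(y+h;r,a)-\psi(y;r,a)-\frac h{\varphi(r)}\Big|^2dy\ll_r hX\lambda^2 .$$
So we may take any $h$ for which $h/\lambda^2$ tends slowly to infinity. For (c) take $h=2\lambda L^2$.
\end{proof}

\section{Final Remarks}

The inequality (\ref{lower}) holds for every $s\ge4$, and Shiu \cite{Shiu} showed that there are arbitrarily long strings of congruent consecutive primes. By Theorem \ref{thm3}, the typical order of $E_s$ is $\Lambda_s$ if and only if $g_s$ is typically $O(\Lambda_s)$. One expects that $g_s$ is typically only of order $\log s$, but we cannot prove this.

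If the primes near $p_{s+1}$ were spaced about $\log s$ apart, there would be $\exp((1+o(1))\pi\sqrt{2N/3})$ exchanges adding about $N\log s$. They could begin to cover all even numbers when this count passes $\log s$. This heuristic suggests the value of the constant.

\begin{conj}
On a set of integers $s$ of asymptotic density $1$,
$$E_s\sim\frac{3}{2\pi^2}\log s\,(\log\log s)^2 .$$
\end{conj}

\begin{thebibliography}{99}

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes II, Proc. London Math. Soc. 83 (2001), 532--562.

\bibitem{BMOR} M. A. Bennett, G. Martin, K. O'Bryant and A. Rechnitzer, Explicit bounds for primes in arithmetic progressions, Illinois J. Math. 62 (2018), 427--532.

\bibitem{BT} E. Breuillard and M. Tointon, Nilprogressions and groups with moderate growth, Adv. Math. 289 (2016), 1008--1055.

\bibitem{Cam} J. M. Campbell, On a problem on partitions into distinct primes, arXiv:2610.19534.

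\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, Subset sums, completeness and colorings, arXiv:2104.14766.

\bibitem{Erdos} P. Erd\H os, On a problem of Sierpi\'nski, Acta Arith. 11 (1965), 189--192.

\bibitem{EH} P. Erd\H os and H. Heilbronn, On the addition of residue classes mod $p$, Acta Arith. 9 (1964), 149--159.

\bibitem{FC} J.-H. Fang and Y.-G. Chen, On a problem of Sierpi\'nski, arXiv:1110.4714.

\bibitem{Gal} P. X. Gallagher, On the distribution of primes in short intervals, Mathematika 23 (1976), 4--9.

\bibitem{GR} B. Green and I. Z. Ruzsa, Sets with small sumset and rectification, Bull. London Math. Soc. 38 (2006), 43--52.

\bibitem{Har} G. Harman, Prime-Detecting Sieves, Princeton University Press, 2007.

\bibitem{Hel} H. A. Helfgott, The ternary Goldbach conjecture is true, arXiv:1312.7748; see also The ternary Goldbach problem, arXiv:1501.05438, Section 14.4.

\bibitem{IK} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer. Math. Soc., 2004.

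\bibitem{KL} H. Kadiri and A. Lumley, Short effective intervals containing primes, Integers 14 (2014), A61.

\bibitem{Kou} D. Koukoulopoulos, Primes in short arithmetic progressions, Int. J. Number Theory 11 (2015), 1499--1521.

\bibitem{Lev} V. F. Lev, Consecutive integers in high-multiplicity sumsets, Acta Math. Hungar. 129 (2010), 245--253.

\bibitem{MMS} K. Matom\"aki, J. Maynard and X. Shao, Vinogradov's theorem with almost equal summands, Proc. London Math. Soc. 115 (2017).

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, The large sieve, Mathematika 20 (1973), 119--134.

\bibitem{Nag} J. Nagura, On the interval containing at least one prime number, Proc. Japan Acad. 28 (1952), 177--181.

\bibitem{OHP} T. Oliveira e Silva, S. Herzog and S. Pardi, Empirical verification of the even Goldbach conjecture and computation of prime gaps up to $4\cdot10^{18}$, Math. Comp. 83 (2014), 2033--2060.

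\bibitem{Pra} K. Prachar, Generalisation of a theorem of A. Selberg on primes in short intervals, in: Topics in Number Theory, Colloq. Math. Soc. J\'anos Bolyai 13, North-Holland, 1976, 267--280.

\bibitem{Sal} J. Salmensuu, On the Waring--Goldbach problem with almost equal summands, arXiv:1903.01824.

\bibitem{Shiu} D. K. L. Shiu, Strings of congruent primes, J. London Math. Soc. 61 (2000), 359--373.

\end{thebibliography}

\end{document}
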